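\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\C{{\mathcal C}}

\title{The monomorphism problem for limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that lists, up to isomorphism, the $k$-generated
subgroups of a limit group, and more generally of a locally quasiconvex
toral relatively hyperbolic group. The list can be computed relative to
any finite set of elements. As a consequence, one can decide whether
some injective homomorphism between two such groups takes one given
tuple to another.
\end{abstract}

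\section{Introduction}

Given groups $G$ and $\Gamma$ and finite tuples $\bar u$ in $G$ and
$\bar v$ in $\Gamma$, one can ask whether $\bar u$ is sent to $\bar v$
by an isomorphism, by a homomorphism, or by a monomorphism.

When $G=\Gamma$ is a free group, all three questions are decidable.
This is due to Whitehead \cite{Wh}, to Makanin \cite{Ma}, and to Ciobanu
and Ould Houcine \cite{CO}, respectively. The first two results have
been extended to {\it toral relatively hyperbolic groups}, that is,
torsion-free groups hyperbolic relative to finitely generated abelian
subgroups. The first was extended by Dahmani and Groves \cite{DG}
together with Kharlampovich and Ventura \cite{KV}, and the second by
Dahmani \cite{Da09}. Here we treat the third question, the {\it
monomorphism problem}.

Call a toral relatively hyperbolic group {\it locally quasiconvex} if
all its finitely generated subgroups are relatively quasiconvex.
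Equivalently, they are all undistorted \cite{Hr}, so the condition does
not depend on the choice of abelian peripheral subgroups. Limit groups
(finitely generated fully residually free groups) are toral relatively
hyperbolic \cite{Al05,Da03} and locally quasiconvex \cite{Da03}. Other
examples are the torsion-free locally quasiconvex hyperbolic groups and
the torsion-free geometrically finite Kleinian groups of infinite
covolume.

There are two difficulties. First, injectivity cannot be tested by
finitely many equations and inequations: if $\Gamma$ contains a
nonabelian free group, then every limit group maps to $\Gamma$
injectively on any prescribed finite set. Second, an embedding can be
bent along a parabolic subgroup, or redefined on an abelian vertex
group. These are the moves introduced by Alibegovi\'c \cite{Al07} for
Makanin--Razborov diagrams. They can produce infinitely many conjugacy
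classes of isomorphic one-ended subgroups.

For torsion-free locally quasiconvex hyperbolic groups the second
difficulty does not arise. Kapovich and Weidmann showed that such a
group has finitely many conjugacy classes of one-ended $k$-generated
subgroups, and that its rank is computable \cite{KW04,KW05}. Weidmann
and Weller \cite{WW} proved that a locally quasiconvex toral relatively
hyperbolic group has finitely many isomorphism classes of $k$-generated
subgroups. Their theorem is a finiteness statement and comes without an
algorithm. Our main result computes these classes, and does so relative
to a finite set $F$. Two subgroups containing $F$ are {\it
$F$-isomorphic} if some isomorphism between them fixes $F$ pointwise.

\begin{thm}[Main Theorem]\label{mainthm}
There is an algorithm with the following input and output. The input is
a finite presentation of a locally quasiconvex toral relatively
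hyperbolic group $\Gamma$, a finite set $F\subset\Gamma$ and an integer
$k\geq 1$. The output is a finite list of subgroups $H_1,\dots,H_s$,
each given by a finite presentation and by $k$ elements that generate it
together with $F$. Every subgroup of the form
$\langle F,h_1,\dots,h_k\rangle$ is $F$-isomorphic to exactly one $H_i$.
\end{thm}

\begin{cor}\label{mono}
Given $\Gamma$ as above, a toral relatively hyperbolic group $G$, and
tuples $\bar u$ in $G$ and $\bar v$ in $\Gamma$, one can decide whether
there is a monomorphism $G\to\Gamma$ taking $\bar u$ to $\bar v$. If
$\Gamma$ is a limit group, then $G$ may be any finitely presented group
given with a solution to its word problem.
\end{cor}

\begin{cor}\label{free}
Given $\Gamma$ as above, one can decide for each $k$ whether all
$k$-generated subgroups of $\Gamma$ are free. One can also compute the
least rank of a subgroup containing a given finite set.
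\end{cor}

The embedding of a finitely presented group in a limit group, which is
the case of empty tuples in the second part of Corollary \ref{mono}, is
addressed by Shpilrain in \cite{Sh}. We do not use that paper. What we
claim as new is Theorem \ref{mainthm}, and the solution of the
monomorphism problem with prescribed tuples for this whole class of
targets.

We follow \cite{KW04,WW} in representing a subgroup by a labelled graph
of groups and folding it until a combination theorem applies. The
combination theorems are of the kind proved by Arzhantseva \cite{Ar} and
Mart\'{\i}nez-Pedroza \cite{MP}; we prove the versions we need, with
computable constants. To obtain an algorithm, we treat the bending
parameters as unknowns and fold all their values at once. We also
arrange that every value of the remaining unknowns gives a subgroup with
the right number of generators. Section \ref{back} sets up these folds,
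and Section \ref{main} contains the proofs of the three results above.

\section{Background}\label{back}

Throughout, $\Gamma$ is a nontrivial locally quasiconvex toral
relatively hyperbolic group with finite generating set $X$ and
nontrivial peripheral subgroups $P_1,\dots,P_q$. If $\Gamma$ is abelian
we take $q=1$ and $P_1=\Gamma$. For $t\in P_i$, let $\|t\|$ be the word
length of $t$ in a fixed basis of $P_i$.

Let $K$ be the coned-off Cayley graph. It is obtained from the Cayley
graph of $(\Gamma,X)$ by adding a {\it cone vertex} for each coset
$gP_i$, joined to every element of the coset by an edge of length $1/2$.
We write $d$ for its metric and $(x,y)_w$ for the Gromov product. Thus
$|g|=d(1,g)$ is the word length of $g$ with respect to
$X\cup P_1\cup\dots\cup P_q$. Let $B_n=\{g\in\Gamma:|g|\leq n\}$; this
set is usually infinite.

The {\it direction} of a path starting at the cone vertex $gP_i$ is the
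element of $gP_i$ to which its first edge leads. The {\it angle} between
two directions $a,b\in gP_i$ is $\|a^{-1}b\|$. Angles are invariant
under $\Gamma$ and satisfy the triangle inequality.

The following facts are known.

\begin{lemma}\label{facts}
\mbox{}
\begin{itemize}
\item[(L0)] From a finite presentation of $\Gamma$ one can compute bases
of the $P_i$, a linear relative isoperimetric inequality \cite{Da08},
and hence a solution to the word problem and integers $\delta,M\geq1$ as
in (L1) and (L2) \cite{Os06}.
\item[(L1)] Geodesic triangles in $K$ are $\delta$-slim, and
$(x,z)_w\geq\min\{(x,y)_w,(y,z)_w\}-\delta$ for all $x,y,z,w\in K$.
\item[(L2)] If a closed path of length at most $n$ passes through a cone
vertex exactly once, then its angle there is at most $Mn$
\cite[Lemma 2.27]{Os06}.
\item[(L3)] The action of $\Gamma$ on $K$ is acylindrical. If $\Gamma$
is nonabelian, it has infinitely many pairwise independent loxodromic
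elements \cite{Os16}.
\item[(L4)] Let $R\leq\Gamma$ be finitely generated. There are finitely
many $R$-orbits of cone vertices with nontrivial stabilizer in $R$. The
group $R$ is hyperbolic relative to the stabilizers of representatives
of these orbits, and $R\to\Gamma$ is a quasi-isometric embedding for the
relative word metrics \cite[Sections 9 and 10]{Hr}.
\item[(L5)] Given finite presentations of two toral relatively
hyperbolic groups and a finite tuple in each, one can decide whether
some isomorphism takes the first tuple to the second \cite{DG,KV}.
\end{itemize}
\end{lemma}

We also use that the constants in the Morse lemma and in the
local-to-global principle for quasigeodesics are computable \cite{CDP}.
Put $\Theta=M(8\delta+4)$. The next lemma is standard; compare
\cite{Da06}.

\begin{lemma}\label{angles}
Let $\gamma_0,\dots,\gamma_n$ be geodesics of positive length between
vertices of $K$. Suppose that, for $1\leq j\leq n$, the path
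$\gamma_{j-1}$ ends and $\gamma_j$ starts at a cone vertex where they
make an angle greater than $\Theta$. Then $\gamma_0\cdots\gamma_n$ is a
geodesic.
\end{lemma}

\begin{proof}
By induction it suffices to treat two geodesics $[v,x]$ and $[v,y]$ that
make an angle greater than $\Theta$ at $v$. Suppose that a geodesic
$[x,y]$ avoids $v$. Let $x'\in[v,x]$ be at distance
$\min\{\delta+1,d(v,x)\}$ from $v$, and define $y'$ likewise. Then $x'$
is joined to a point $x''\in[v,y]\cup[x,y]$ by a path of length at most
$\delta$ that avoids $v$. Similarly $y'$ is joined to a point
$y''\in[v,x]\cup[x,y]$.

If $x''\in[v,y]$ or $y''\in[v,x]$, we get a closed path of length at
most $4\delta+2$. Otherwise we join $x''$ to $y''$ along $[x,y]$ and get
one of length at most $8\delta+4$. In both cases the path passes through
$v$ once, with the given angle. This contradicts (L2). So $[x,y]$
contains $v$.
\end{proof}

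Since $K$ is not locally finite, even a local condition in $K$ involves
infinitely many cases. We check such conditions as follows. Call a
first-order sentence about $\Gamma$, with constants, {\it bounded} if
each variable is restricted to some $B_n$, or to a subgroup of a
conjugate of some $P_i$ given by generators.

\begin{lemma}\label{presburger}
The truth of bounded sentences is decidable.
\end{lemma}

\begin{proof}
Identify each $P_i$ with a power of $\Z$. We show that for given
$g_0,\dots,g_n\in\Gamma$ the solution set of
\[g_0t_1g_1\cdots t_ng_n=1,\qquad t_j\in P_{i_j},\]
is effectively definable in Presburger arithmetic. For $n=0$ this is the
word problem.

Let $n\geq1$. A solution gives a closed path in $K$ that reads the $g_j$
as words in $X$, and reads each $t_j$ by passing through a cone vertex
$v_j$. Its length $\ell$ does not depend on the solution. If
$v_1\neq v_j$ for all $j>1$, then $\|t_1\|\leq M\ell$ by (L2). Each of
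these finitely many values of $t_1$ leaves an equation with fewer
unknowns. If $v_1=v_j$ for some $j>1$, then $i_1=i_j$ and there are
$s,s'\in P_{i_1}$ with
\[g_1t_2\cdots t_{j-1}g_{j-1}s^{-1}=1,\qquad
g_0s'g_jt_{j+1}\cdots t_ng_n=1,\qquad s'=t_1st_j.\]
Conversely, these conditions imply the original equation. The first two
have fewer than $n$ unknowns and the third is linear. So the claim
follows by induction.

Each $B_n$ is a finite union of images of maps
$(t_1,\dots,t_r)\mapsto x_0t_1x_1\cdots t_rx_r$, with the $x_j$ fixed
words in $X$. A bounded sentence therefore translates into a sentence of
Presburger arithmetic, which is decidable.
\end{proof}

In particular $|g|$ is computable. The next lemma is the only place
where local quasiconvexity is used. It is close to the work of
Carstensen \cite{Ca} on detecting relatively quasiconvex subgroups. We
write $R_v$ for the stabilizer in $R$ of a vertex $v$.

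\begin{lemma}\label{model}
Suppose we are given a finite set $S\subset\Gamma$, generating $R$, and
a finite set $V$ of cone vertices, each written as $v=g_vP_i$. Then one
can compute:
\begin{itemize}
\item[(a)] generators of $R_v$ for $v\in V$, the pairs of elements of
$V$ that lie in the same $R$-orbit, and for each such pair an element of
$R$ taking one to the other;
\item[(b)] an integer $\theta$ such that every geodesic between points
of $R\cup RV$ lies within $\theta$ of $R$, and every geodesic from
$v\in V$ to another point of $R\cup RV$ has direction within angle
$\theta$ of the set $R_vg_v$;
\item[(c)] a finite presentation of $R$ whose generators include $S$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $1\notin S$. A {\it candidate} consists of finitely many
cone vertices $\nu_j=b_jP_{i_j}$, finitely generated subgroups
$Q_j\leq R_{\nu_j}$, and for each $v\in V$ an expression $v=r\nu_j$ with
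$r\in R$. Candidates can be enumerated.

Let $Y$ be the Cayley graph of $(R,S)$ with the cosets of the $Q_j$
coned off, all edges having length $1$. Define an $R$-equivariant map
$\phi:Y\to K$ by $r\mapsto r$ and $rQ_j\mapsto r\nu_j$. An edge labelled
$s\in S$ goes to a path reading a fixed word in $X$ for $s$. The edge
from $r$ to $rQ_j$ goes to a path reading a fixed word in $X$ for $b_j$,
followed by the edge to $r\nu_j$. These paths have no cone vertices in
their interiors, and their lengths lie between $1/2$ and a known
constant $\Lambda$.

For integers $\lambda,\ell\geq1$ consider the condition
\begin{equation}\label{local}
d_Y(x,y)\leq\lambda\,d(\phi x,\phi y)\quad\text{for all vertices $x,y$
with }d_Y(x,y)\leq\ell .
\end{equation}
By equivariance we may take $x$ to be $1$ or some $Q_j$. A path of
bounded length in $Y$ is described by boundedly many letters from
$S^{\pm1}$ and from the $Q_j$. Hence (\ref{local}) is a bounded
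sentence, and we can decide it.

By the local-to-global principle, we can compute $\lambda'$ and
$\ell\geq\lambda'$ from $\lambda,\Lambda,\delta$ so that (\ref{local})
has two consequences. The images of geodesics of $Y$ are
$(\lambda',\lambda')$-quasigeodesics, and
$d_Y(x,y)\leq\lambda'd(\phi x,\phi y)+\lambda'$ for all vertices $x,y$.
Since $\ell\geq\lambda'$, condition (\ref{local}) then also shows that
$\phi$ is injective on vertices.

We search for a candidate and a $\lambda$ that satisfy (\ref{local})
with this $\ell$. The search ends. Indeed, let the $\nu_j$ represent the
distinct $R$-orbits of cone vertices that meet $V$ or have nontrivial
stabilizer, and let $Q_j=R_{\nu_j}$. Then $\phi$ is injective on
vertices and is a quasi-isometric embedding by (L4). So the inequality
in (\ref{local}) holds for some $\lambda$ and all $x,y$.

Fix a successful candidate. Injectivity says that $Q_j=R_{\nu_j}$ and
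that the $\nu_j$ lie in distinct orbits. This gives (a).

Let $\beta$ be a geodesic of $K$ between two points of $R\cup RV$, and
let $\alpha$ be the image of a geodesic of $Y$ with the corresponding
endpoints. The Morse lemma gives a computable bound $D$ on their
Hausdorff distance. So $\beta$ lies within $D+\Lambda$ of $R$.

Suppose that both paths start at $v=r\nu_j\in V$. Neither returns to
$v$, and the direction of $\alpha$ lies in $R_vrb_j$. Put
$\ell_0=\lambda'(D+1+\lambda')$. If $\alpha$ has length at most
$\ell_0$, we apply (L2) to $\alpha\beta^{-1}$. Otherwise the point
$\alpha(\ell_0)$ is at distance greater than $D$ from $v$. It is
therefore joined to $\beta$ by a path of length at most $D$ that avoids
$v$, and we apply (L2) to the resulting closed path. In both cases the
angle between $\alpha$ and $\beta$ is at most $2M(\ell_0+D)$. Adding the
angle between $rb_j$ and $g_v$ gives (b).

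Finally, $\phi$ provides a hyperbolicity constant for $Y$. Hence we can
compute $n$ such that $Y$ becomes simply connected when its embedded
circuits of length at most $n$ are filled in \cite[III.H.2]{BH}. The
labels of these circuits normally generate the kernel of the natural map
onto $R$ from the free product of the $Q_j$ and the free group on $S$.
The image of such a circuit visits each cone vertex at most once. By
(L2), every letter $t\in Q_j$ of its label satisfies
$\|b_j^{-1}tb_j\|\leq M\Lambda n$. There are finitely many words of
length at most $n$ in such letters and $S^{\pm1}$. Those that are
trivial in $\Gamma$, together with presentations of the $Q_j$, give (c).
\end{proof}

We now describe families of subgroups that depend on parameters in the
$P_i$. Fix a finite set $F\subset\Gamma$.

\begin{definition}\label{frame}
A {\it frame} $\A$ is a finite connected bipartite graph, with white and
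black vertices and a white base vertex $u_0$, together with
\begin{itemize}
\item a finitely generated subgroup $R_u\leq\Gamma$ for each white
vertex $u$, with $F\subset R_{u_0}$;
\item a group $P_p\in\{P_1,\dots,P_q\}$ and an integer $n_p\geq0$ for
each black vertex $p$;
\item an element $g_e\in\Gamma$ for each edge $e$.
\end{itemize}
For an edge $e$ joining $u$ to $p$, put $v_e=g_eP_p$ and
$E_e=g_e^{-1}R_ug_e\cap P_p$.

A {\it filling} of $\A$ is a choice, for each black vertex $p$, of
elements $a_{p,1},\dots,a_{p,n_p}\in P_p$ and of an element
$t_e\in P_p$ for each edge $e$ at $p$. The edge $e$, run from white to
black, then has label $g_et_e$; its reverse $\bar e$ has the inverse
label. A path may also pick up an element of $R_u$ whenever it is at
$u$, and an element of $\langle a_{p,1},\dots,a_{p,n_p}\rangle$ whenever
it is at $p$. Its label is the product of what it reads. The labels of
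loops at $u_0$ form the subgroup {\it carried} by the filling. Let
$\C(\A)$ be the set of subgroups carried by fillings of $\A$.
\end{definition}

Changing a $t_e$ is a bending, and changing the $a_{p,i}$ redefines an
abelian vertex group, as in \cite{Al07}. Since $P_p$ is abelian, every
element of $E_e$ is the label of a loop at $p$ that runs through $e$ and
back. Let $A_p$ be generated by the $a_{p,i}$ and by the $E_e$ for $e$
at $p$. We obtain a graph of groups with vertex groups $R_u$ and $A_p$.
Its edge groups are the $E_e$, embedded in $A_p$ by inclusion and in
$R_u$ by $x\mapsto g_exg_e^{-1}$. Taking labels maps its fundamental
group onto the carried subgroup.

\begin{example}
Let $\Gamma=\langle a,b,t\mid [[a,b],t]=1\rangle$, with
$P_1=\langle[a,b],t\rangle$. Take a single edge $e$ from $u_0$ to $p$,
with $R_{u_0}=\langle a,b\rangle$, $g_e=1$ and $n_p=1$. This frame
carries the subgroups $\langle a,b,t^n\rangle$, $n\geq1$. They are all
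isomorphic to $\Gamma$ and no two are conjugate. So Theorem
\ref{mainthm} cannot hold with conjugacy in place of isomorphism, even
for one-ended subgroups.
\end{example}

\begin{definition}
We allow the following moves on a frame.
\begin{itemize}
\item[(M1)] Suppose that distinct edges $e,e'$ join $u$ to $p,p'$, and
that $v_{e'}\in R_uv_e$. Delete $e'$. If $p=p'$, increase $n_p$ by $1$.
If $p\neq p'$, identify $p'$ with $p$ and replace $n_p$ by $n_p+n_{p'}$.
\item[(M2)] Suppose that $e$ joins $u$ to $p$, and that
$E_{e'}\not\subset E_e$ for some edge $e'$ at $p$. Replace $R_u$ by
$\langle R_u,g_eE_{e'}g_e^{-1}\rangle$.
\end{itemize}
A frame is {\it reduced} if neither move applies. All edges at $p$ then
have the same edge group, which we call $E_p$. Let $\theta$ be the
largest of the constants that Lemma \ref{model} gives for the groups
$R_u$ and the sets $\{v_e: e\text{ at }u\}$, and put $N=\Theta+2\theta$.
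There are two more moves, which apply to reduced frames.
\begin{itemize}
\item[(M3)] Choose distinct edges $e,e'$ joining $u,u'$ to the same
vertex $p$, named so that $u'\neq u_0$ if $u\neq u'$. Choose $c\in P_p$
with $\|c\|\leq N$, and put $h=g_ecg_{e'}^{-1}$. Delete $e'$. If $u=u'$,
replace $R_u$ by $\langle R_u,h\rangle$. If $u\neq u'$, replace
$g_{e''}$ by $hg_{e''}$ for each remaining edge $e''$ at $u'$, identify
$u'$ with $u$, and replace $R_u$ by $\langle R_u,hR_{u'}h^{-1}\rangle$.
\item[(M4)] Choose $p$ with $n_p\geq1$, an edge $e$ joining some $u$ to
$p$, and $b\in\Omega_p$. Replace $R_u$ by
$\langle R_u,g_ebg_e^{-1}\rangle$ and decrease $n_p$ by $1$.
\end{itemize}
Here $\Omega_p\subset P_p$ is a set of representatives of those cosets
$bE_p$ for which $b^nE_p$ contains an element of norm at most $N$ for
some $n\neq0$.
\end{definition}

The set $\Omega_p$ is finite and computable, because an element of a
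finitely generated abelian group has finitely many roots of all orders
together. By Lemma \ref{model}(a), we can recognize when each move
applies and carry it out.

\begin{definition}
A filling of a reduced frame is {\it separated} if, for every black
vertex $p$:
\begin{itemize}
\item[(S1)] $\|t_eat_{e'}^{-1}\|>N$ for all distinct edges $e,e'$ at $p$
and all $a\in A_p$;
\item[(S2)] $A_p/E_p$ is torsion-free, and $\|a\|>N$ for all
$a\in A_p\setminus E_p$.
\end{itemize}
\end{definition}

\begin{lemma}\label{moves}
Let $\A'$ be obtained from $\A$ by a move. From any filling of $\A'$ one
can compute a filling of $\A$ that carries the same subgroup. For (M1)
and (M2) we have $\C(\A')=\C(\A)$. If $\A$ is reduced, a subgroup
carried by a filling that is not separated lies in $\C(\A')$ for some
$\A'$ obtained by (M3) or (M4).
\end{lemma}

\begin{proof}
None of the following operations changes the carried subgroup: adding
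the label of a loop to the group at its vertex, identifying two vertices
joined by a path with trivial label, and deleting an edge whose label is
also the label of a path that has the same endpoints and avoids the
edge.

For (M1), write $g_{e'}=rg_es$ with $r\in R_u$ and $s\in P_p=P_{p'}$.
The label of $e'$ is $r(g_et_e)\tau$, where $\tau=t_e^{-1}st_{e'}$. If
$p=p'$, we may trade $e'$ for a new generator $\tau$ at $p$, and $\tau$
ranges over all of $P_p$ as $t_{e'}$ does. If $p\neq p'$, multiply all
the parameters $t_{e''}$ at $p'$ by $\tau^{-1}$. This changes no label
of a loop at $u_0$, and it makes $\tau=1$. We may then identify $p$ with
$p'$ and delete $e'$. Every filling of $\A'$ arises in this way, from a
filling with $t_{e'}=s^{-1}t_e$.

The move (M2) adds labels of loops at $u$ to $R_u$.

Suppose that (S1) fails, say $t_eat_{e'}^{-1}=c$ with $\|c\|\leq N$.
Then $h=(g_et_e)a(g_{e'}t_{e'})^{-1}$ is the label of a path from $u$ to
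$u'$. As $E_p=E_e$, the element $a$ is the label of a loop at $p$ that
avoids $e'$. If $u=u'$, we add $h$ to $R_u$ and can then delete $e'$. If
$u\neq u'$, we conjugate $R_{u'}$ by $h$ and multiply the labels of the
edges at $u'$ on the left by $h$. This changes no label of a loop at
$u_0$, and it gives $e'$ the label $g_et_ea$. We can then identify $u$
with $u'$ and delete $e'$. The result is a filling of the frame given by
(M3). Every filling of that frame arises in this way, with $a=1$ and
$t_{e'}=c^{-1}t_e$.

Suppose that (S2) fails at $p$. Then $A_p/E_p$ has a nontrivial element
that has finite order or is represented by an element of norm at most
$N$. In particular $n_p\geq1$. After changing the $a_{p,i}$ by an
element of $GL_{n_p}(\Z)$, this element is a nonzero power of the class
of $a_{p,n_p}$. After multiplying $a_{p,n_p}$ by an element of $E_p$, we
therefore have $a_{p,n_p}=b\in\Omega_p$. Transferring this generator to
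$R_u$ gives a filling of the frame produced by (M4). Every filling of
that frame arises in this way, with $a_{p,n_p}=b$.
\end{proof}

\section{Proof of Main Theorem}\label{main}

We first deal with subgroups whose generators lie in a given set $B_m$.
The next two lemmas describe the subgroups carried by separated
fillings, and the third shows that finitely many frames suffice. A
shortening argument then reduces the general case to this one. A
subgroup $H$ is {\it $\sigma$-quasiconvex} if every geodesic of $K$
between elements of $H$ lies within $\sigma$ of $H$.

\begin{lemma}\label{combination}
Let $H$ be carried by a separated filling of a reduced frame $\A$. Then
the map from the fundamental group of the associated graph of groups to
$H$ is an isomorphism. Moreover $H$ is $\sigma$-quasiconvex, where
$\sigma=\theta+\delta+\sum_e(|g_e|+1)$ depends only on $\A$.
\end{lemma}

\begin{proof}
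A nontrivial element of the fundamental group is represented by a
reduced loop
\[r_0\;e_1\,a_1\,\bar e_1'\;r_1\;\cdots\;e_n\,a_n\,\bar e_n'\;r_n .\]
Here $e_j$ and $e_j'$ meet at a black vertex $p_j$, and
$a_j\in A_{p_j}$. The element $r_j$ lies in the group of the white
vertex $u_j$ that the loop has reached. Reduced means that
$a_j\notin E_{p_j}$ if $e_j=e_j'$, and that $r_j$ does not fix $v_{e_j'}$
if $e_j'=e_{j+1}$. If $n=0$, the label is $r_0\neq1$, and geodesics from
$1$ to $r_0$ lie within $\theta$ of $R_{u_0}\leq H$.

Let $n\geq1$. Put
\[c_j=t_{e_j}a_jt_{e_j'}^{-1},\qquad h_0=1,\qquad
h_j=h_{j-1}r_{j-1}g_{e_j}c_jg_{e_j'}^{-1}.\]
The label of the loop is $h=h_nr_n$. Consider the vertices
\[y_0=1,\qquad y_j=h_{j-1}r_{j-1}v_{e_j}=h_jv_{e_j'}\quad(1\leq j\leq n),
\qquad y_{n+1}=h.\]
For $0<j<n$ we have $y_j\neq y_{j+1}$. If $e_j'=e_{j+1}$ this holds
because the loop is reduced, and otherwise it holds because (M1) does
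not apply. For $j=0$ and $j=n$, exactly one of $y_j,y_{j+1}$ is a cone
vertex. Let $\gamma_j$ be a geodesic from $y_j$ to $y_{j+1}$. Then Lemma
\ref{model}(b), for the group $R_{u_j}$, applies to $h_j^{-1}\gamma_j$
and to its translates by $R_{u_j}$.

Fix $1\leq j\leq n$ and put $z=h_{j-1}r_{j-1}g_{e_j}$, so that
$h_jg_{e_j'}=zc_j$. At $y_j$, the direction of the reverse of
$\gamma_{j-1}$ is within angle $\theta$ of $zE_{p_j}$. The direction of
$\gamma_j$ is within angle $\theta$ of $zc_jE_{p_j}$. By (S1) and (S2),
every element of $c_jE_{p_j}$ has norm greater than $N$. So the angle at
$y_j$ exceeds $N-2\theta=\Theta$. By Lemma \ref{angles},
$\gamma_0\cdots\gamma_n$ is a geodesic, and hence $h\neq1$.

The geodesic $\gamma_j$ lies within $\theta$ of $h_jR_{u_j}$. Multiplying
an element of $h_jR_{u_j}$ by the label of a simple edge path from $u_j$
to $u_0$ gives an element of $H$. That label has length at most
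$\sum_e(|g_e|+1)$, whatever the $t_e$ are. Any other geodesic from $1$
to $h$ lies within $\delta$ of the one we have constructed.
\end{proof}

\begin{lemma}\label{standard}
Given a reduced frame, one can compute finitely many fillings such that
every subgroup carried by a separated filling is $F$-isomorphic to the
subgroup carried by one of them.
\end{lemma}

\begin{proof}
We modify a separated filling at each black vertex $p$ in turn.

If $P_p/E_p$ is finite, then $A_p=E_p$ by (S2). Replace each $a_{p,i}$
by $1$, and each $t_e$ by its representative in a fixed transversal of
$E_p$. Conditions (S1) and (S2) are unaffected.

Otherwise let $s\geq1$ be the torsion-free rank of $P_p/E_p$. Choose an
epimorphism $\psi:P_p\to\Z^s$ that kills $E_p$, and elements
$w_1,\dots,w_s$ that map to the standard basis. Choose an integer $D$
larger than the absolute value of every coordinate of $\psi(c)$ for
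$\|c\|\leq N$. By (S2) we have $A_p\cong E_p\oplus\Z^r$, where
$r\leq\min\{s,n_p\}$. Let $e_1,\dots,e_l$ be the edges at $p$, and
replace the parameters at $p$ by
\[t_{e_j}=w_1^{jD},\qquad a_{p,i}=w_i^{lD}\ \ (i\leq r),\qquad
a_{p,i}=1\ \ (i>r).\]
The new vertex group $A_p'$ is again $E_p\oplus\Z^r$. For $a\in A_p'$
the vector $\psi(a)$ lies in $lD\Z^s$, and it is nonzero unless
$a\in E_p$. This gives (S2). For $j\neq j'$, the first coordinate of
$\psi(t_{e_j}at_{e_{j'}}^{-1})$ lies in $(j-j')D+lD\Z$, so it is a
nonzero multiple of $D$. This gives (S1).

The new filling is therefore separated, and it belongs to a finite set
that can be computed from the frame. The old and new graphs of groups
are isomorphic by a map that is the identity on all white vertex groups
and all edge groups. By Lemma \ref{combination}, the carried subgroups
are isomorphic by a map that is the identity on $R_{u_0}\supset F$.
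\end{proof}

\begin{lemma}\label{bounded}
Given $F$, $k$ and $m$, one can compute an integer $\sigma(F,k,m)$ and
finitely many $k$-tuples in $\Gamma$ with the following property. Every
subgroup $H=\langle F,h_1,\dots,h_k\rangle$ with all $|h_j|\leq m$ is
$\sigma(F,k,m)$-quasiconvex, and is $F$-isomorphic to the subgroup
generated by $F$ and one of these tuples.
\end{lemma}

\begin{proof}
Write each $h_j$ as $x_0t_1x_1\cdots t_nx_n$, where $n\leq m$, each $t_i$
lies in a peripheral subgroup, and the $x_i$ are words in $X$ of total
length at most $m$. If we remember only which peripheral subgroup each
$t_i$ lies in, there are finitely many possible patterns for the tuple
$(h_j)$.

We build a frame for each pattern. Let $R_{u_0}$ be generated by $F$ and
by those $h_j$ for which $n=0$. For each other $h_j$ attach a cycle
$u_0,p_1,u_1,\dots,p_n,u_n=u_0$. Its new white vertices have trivial
groups, $P_{p_i}$ is the peripheral subgroup containing $t_i$, and
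$n_{p_i}=0$. The edge from $u_{i-1}$ to $p_i$ has $g_e=x_{i-1}$. The
edge from $u_i$ to $p_i$ has $g_e=1$ if $i<n$, and $g_e=x_n^{-1}$ if
$i=n$. The fillings of this frame carry exactly the subgroups generated
by $F$ and a $k$-tuple with the given pattern.

Grow a rooted tree of frames from each of these frames. A frame that is
not reduced has one child, obtained by (M1) or (M2). The children of a
reduced frame are the finitely many frames obtained from it by (M3) and
(M4).

Suppose that there is an infinite branch. No move adds an edge, while
(M1) and (M3) remove one. So eventually only (M2) and (M4) occur. Of
these, (M2) preserves $\sum n_p$ and (M4) decreases it. So eventually
only (M2) occurs. This move strictly enlarges one of the groups $E_e$
and shrinks none. As there are finitely many edges, we get an infinite
strictly ascending chain of subgroups of some $P_i$, which is
impossible. By K\"onig's lemma the trees are finite, so we can compute
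them.

By Lemma \ref{moves}, each $H$ in the statement is carried by a
separated filling of a reduced frame in one of the trees. Let
$\sigma(F,k,m)$ be the largest constant that Lemma \ref{combination}
assigns to these frames. Apply Lemma \ref{standard} to each of them. By
Lemma \ref{moves} again, each filling obtained can be converted into a
filling of the root that carries the same subgroup. This gives a
$k$-tuple that generates the subgroup together with $F$.
\end{proof}

It remains to bound the relative lengths of the generators. It is
essential here that $\sigma(F,k,m)$ does not depend on the parabolic
parameters.

\begin{lemma}\label{shorten}
Given $F$ and $k$, one can compute $m$ such that every subgroup
$H=\langle F,h_1,\dots,h_k\rangle$ is $F$-isomorphic to a subgroup
$\langle F,h_1',\dots,h_k'\rangle$ with all $|h_j'|\leq m$.
\end{lemma}

\begin{proof}
If $\Gamma$ is abelian, take $m=1$. Otherwise, high powers of three
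independent loxodromic elements give $\omega_1,\omega_2,\omega_3$ and an
integer $C_0$ such that, for $i\neq j$,
\[(\omega_i,\omega_j)_1\leq C_0-\delta,\qquad
(\omega_i^{-1},\omega_j^{-1})_1\leq C_0-\delta,\qquad
|\omega_i|\geq\rho:=2C_0+4\delta+1.\]
We find such elements by search. By (L1), any $x\in\Gamma$ satisfies
$(x,\omega_j)_1>C_0$ for at most one $j$, and likewise for the
$\omega_j^{-1}$.

\medskip\noindent{\bf The constants.}
For an integer $T\geq0$, let $\sigma$ be the larger of $\sigma(F,k,6kT)$
and $\sigma(\emptyset,k,6kT)$, and put
\[\kappa=18k^2T,\quad C_1=\kappa+\sigma+2\delta,\quad C_2=2C_1+\delta,
\quad C_3=2\rho+C_2,\quad \varepsilon=3C_2+4\delta.\]
By acylindricity there are positive integers $L$ and $n$ such that, for
every $y\in\Gamma$ with $|y|=L$, at most $n$ elements $g$ satisfy both
$|g|\leq\varepsilon$ and $d(y,gy)\leq\varepsilon$. For given $L$ and $n$
this is a bounded sentence, so we can find them by Lemma
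\ref{presburger}. Put
\[\ell=L+\kappa+C_1+\delta+(n+1)C_3,\qquad T^+=6kT+2\ell+\rho.\]
Define $T_0=0$ and $T_{j+1}=T_j^+$. This is a computable increasing
sequence.

\medskip\noindent{\bf A shortest carrier.}
A {\it carrier} is a finite connected graph with first Betti number at
most $k$, a base vertex $z_0$, and labels $g_e\in\Gamma$ on its oriented
edges, with $g_{\bar e}=g_e^{-1}$. It carries the subgroup generated by
$F$ and the labels of loops at $z_0$. Its length is the sum of the
lengths $|g_e|$ of its unoriented edges.

Take a carrier of $H$ of least length, and subject to this with the
fewest edges. Every vertex other than $z_0$ has valence at least $3$, so
there are at most $3k$ edges. Hence for some $j\leq3k$ no edge has
length in $(T_j,T_{j+1}]$. From now on we use the constants attached to
$T=T_j$. Call an edge {\it short} if its length is at most $T$, and {\it
long} otherwise.

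Let $Z_0,Z_1,\dots$ be the components of the graph formed by all the
vertices and the short edges, with $z_0\in Z_0$. Choose a vertex
$z_i\in Z_i$ for each $i>0$. Let $R_i$ be generated by the labels of
loops in $Z_i$ at $z_i$, together with $F$ if $i=0$. Apart from $F$,
each $R_i$ is generated by at most $k$ elements of length at most $6kT$.
So each $R_i$ is $\sigma$-quasiconvex.

Slide each end of each long edge, along a simple path in the $Z_i$ that
contains it, to $z_i$. We get a carrier of $H$ whose length exceeds the
minimum by at most $\kappa$. Its long edges have length at least
$2\ell+\rho$. Cutting a geodesic word for the label of each long edge,
write
\[g_e=\alpha_e\beta_e\alpha_{\bar e}^{-1},\qquad
|\alpha_e|=|\alpha_{\bar e}|=\ell,\qquad
|\beta_e|=|g_e|-2\ell\geq\rho,\qquad \beta_{\bar e}=\beta_e^{-1}.\]

\medskip\noindent{\bf The long edges diverge.}
Let $e,e'$ be oriented long edges starting at $z_i$, and let $r\in R_i$.
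We claim that
\begin{equation}\label{diverge}
(1,r\alpha_{e'})_{\alpha_e}\geq\rho\qquad\text{unless $e=e'$ and $r=1$.}
\end{equation}

Replacing $g_e$ by $r'g_e$, with $r'\in R_i$, gives another carrier of
$H$. Hence $d(g_e,R_i)\geq|g_e|-\kappa$. Let $x$ be the point of a
geodesic $[1,r]$ at distance $\tau=(g_e,r)_1$ from $1$. By (L1) we have
$(g_e,x)_1\geq\tau-\delta$, so $d(g_e,x)\leq|g_e|-\tau+2\delta$. Since
$x$ is within $\sigma$ of $R_i$, it follows that
\begin{equation}\label{orth}
(\alpha_e,r)_1\leq(g_e,r)_1\leq C_1
\end{equation}
for all $r\in R_i$ and all long edges $e$ starting at $z_i$. There are
now three cases.

{\it (i)} Suppose that $|r|>C_2$. By (\ref{orth}),
\[(r\alpha_{e'},r)_1=|r|-(r^{-1},\alpha_{e'})_1>C_1+\delta.\]
So (L1) and (\ref{orth}) give $(\alpha_e,r\alpha_{e'})_1\leq C_1+\delta$.
Therefore
\begin{equation}\label{far}
d(\alpha_e,r\alpha_{e'})\geq(1,r\alpha_{e'})_{\alpha_e}
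\geq\ell-C_1-\delta>nC_3\geq\rho .
\end{equation}

In the other two cases $|r|\leq C_2$. Then
$(1,r\alpha_{e'})_{\alpha_e}\geq\frac12(d(\alpha_e,r\alpha_{e'})-C_2)$,
so it is enough to show that $d(\alpha_e,r\alpha_{e'})\geq C_3$.

{\it (ii)} Suppose that $e\neq e'$; we allow $e'=\bar e$. Subdivide so
that $e$ and $e'$ begin with edges labelled $\alpha_e$ and
$\alpha_{e'}$, ending at new vertices $w$ and $w'$. Delete the edge
labelled $\alpha_{e'}$, and join $w$ to $w'$ by an edge labelled
$\alpha_e^{-1}r\alpha_{e'}$. This graph is connected, has the same Betti
number, and still carries $H$. The length has changed by
$d(\alpha_e,r\alpha_{e'})-\ell$. Hence
$d(\alpha_e,r\alpha_{e'})\geq\ell-\kappa\geq C_3$.

{\it (iii)} Suppose that $e=e'$ and $r\neq1$. Write $\alpha=\alpha_e$,
and assume that $d(\alpha,r\alpha)<C_3$. Let $g$ be any of the $n+1$
distinct elements $1,r,\dots,r^n$. Then $d(\alpha,g\alpha)\leq nC_3$, so
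$|g|\leq C_2$ by (\ref{far}). Let $y$ be the prefix of $\alpha$ of
length $L$. We have
\[(y,\alpha)_1=L,\qquad
(\alpha,g\alpha)_1\geq\ell-\tfrac12(C_2+nC_3)\geq L,\qquad
(g\alpha,gy)_1\geq L-C_2.\]
Two applications of (L1) give $(y,gy)_1\geq L-C_2-2\delta$. Since
$|gy|\leq L+C_2$, we get $d(y,gy)\leq3C_2+4\delta=\varepsilon$. This
contradicts the choice of $L$ and $n$, and proves (\ref{diverge}).

\medskip\noindent{\bf Replacing the middles of the long edges.}
Let $\Phi$ be the fundamental group of the graph of groups that has the
$R_i$ as vertex groups and the long edges as edges, with trivial edge
groups. Suppose that elements $\beta_e'$ are given, for the oriented
long edges $e$, with
\begin{equation}\label{middle}
\beta_{\bar e}'=(\beta_e')^{-1},\qquad|\beta_e'|\geq\rho,\qquad
(\alpha_e^{-1},\beta_e')_1\leq C_0.
\end{equation}
We show that the labels $\alpha_e\beta_e'\alpha_{\bar e}^{-1}$ define an
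injective homomorphism $\Phi\to\Gamma$.

It is injective on the vertex groups. An element not conjugate into a
vertex group is conjugate to a cyclically reduced loop
$e_1r_1\cdots e_sr_s$ with $s\geq1$. Its image is conjugate to
\[\beta_{e_1}'b_1\cdots\beta_{e_s}'b_s,\qquad
b_j=\alpha_{\bar e_j}^{-1}r_j\alpha_{e_{j+1}},\]
with indices taken modulo $s$. By (\ref{diverge}), both
$(\alpha_{\bar e_j}^{-1},b_j)_1$ and $(\alpha_{e_{j+1}}^{-1},b_j^{-1})_1$
are at least $\rho$. In particular $|b_j|\geq\rho$. By (\ref{middle})
and (L1), both $(\beta_{\bar e_j}',b_j)_1$ and
$(b_j^{-1},\beta_{e_{j+1}}')_1$ are at most $C_0+\delta$.

The partial products $x_0=1,x_1,\dots,x_{2s}$ thus satisfy
$d(x_i,x_{i+1})\geq\rho$ and $(x_{i-1},x_{i+1})_{x_i}\leq C_0+\delta$.
We claim that $(x_0,x_{i+1})_{x_i}\leq C_0+2\delta$ for all $i$. This is
clear for $i=0$. If it holds for $i-1$, then
$(x_0,x_{i-1})_{x_i}\geq\rho-C_0-2\delta>C_0+2\delta$, and (L1) gives it
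for $i$. Consequently $d(x_0,x_{i+1})\geq d(x_0,x_i)+1$ for all $i$, and
$x_{2s}\neq1$. This proves injectivity.

The original elements $\beta_e$ satisfy (\ref{middle}), so
$\Phi\cong H$. On the other hand, for each long edge $e$ at most one
index $j$ has $(\alpha_e^{-1},\omega_j)_1>C_0$, and at most one has
$(\alpha_{\bar e}^{-1},\omega_j^{-1})_1>C_0$. So (\ref{middle}) can also
be satisfied with every $\beta_e'$ among the $\omega_j^{\pm1}$. The
resulting carrier carries a subgroup $H'\cong\Phi$, and the isomorphism
$H\to H'$ is the identity on $R_0\supset F$.

The new carrier has at most $3k$ edges, each of length at most
$\max\{T,\,2\ell+\max_i|\omega_i|\}$. Hence $H'$ is generated by $F$ and
$k$ elements whose lengths are at most $6k$ times this number. Let $m$
be the largest of these bounds for $T=T_0,\dots,T_{3k}$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Compute $m$ as in Lemma \ref{shorten}, and then the finitely many
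$k$-tuples of Lemma \ref{bounded}. Every subgroup
$\langle F,h_1,\dots,h_k\rangle$ is $F$-isomorphic to the subgroup
generated by $F$ and one of these tuples. Lemma \ref{model}(c) gives
finite presentations of these subgroups, in which the elements of $F$
are among the generators. They are toral relatively hyperbolic by (L4).
So by (L5) we can decide which of them are $F$-isomorphic, and keep one
from each class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mono}]
Let $G$ be given with $k$ generators, and let $F$ be the set of entries
of $\bar v$. The image of a monomorphism taking $\bar u$ to $\bar v$
contains $F$ and is generated by $k$ elements. Hence such a monomorphism
exists if and only if, for some $H_i$ in the list of Theorem
\ref{mainthm}, there is an isomorphism $G\to H_i$ taking $\bar u$ to
$\bar v$. This is decidable by (L5).

Now let $\Gamma$ be a limit group, and let $G$ be given by a finite
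presentation and a solution to its word problem. Groves and Wilton
\cite{GW} showed that one can decide from these data whether $G$ is a
limit group. If it is not, then it does not embed in $\Gamma$. If it is,
the first part applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
For the first statement, use (L5) to compare each group in the list for
$(\emptyset,k)$ with the free groups of rank at most $k$.

For the second, note that we can decide whether a finitely generated
subgroup of $\Gamma$ has rank at most $k$: by Lemma \ref{model}(c) and
(L5), we can check whether it is isomorphic to a group in the list for
$(\emptyset,k)$. A finite set $F$ lies in a subgroup of rank at most $k$
if and only if some group in the list for $(F,k)$ has rank at most $k$.
We test this for $k=1,2,\dots$ in turn, the case $F\subset\{1\}$ being
trivial.
\end{proof}

\begin{remark}
Local quasiconvexity cannot be dropped from Theorem \ref{mainthm}. As
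noted in \cite{WW}, the group of a fibred closed hyperbolic $3$-manifold
has infinitely many pairwise non-isomorphic subgroups of bounded rank.
For an arbitrary toral relatively hyperbolic group our algorithm can
fail only by never finishing a search in Lemma \ref{model}, and this
happens only if it meets a distorted subgroup. We obtain no bound on the
running time, since we have no a priori bound on those searches. We also
do not treat groups with torsion: case {\it (iii)} of Lemma
\ref{shorten} uses that nontrivial elements have infinite order.
\end{remark}

\end{document}
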